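\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Cylinder flows over almost every rotation]{Law of large numbers for cylinder flows over almost every rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cylinder flows with a fixed roof function and a typical rotation number. The roof is any zero mean function in the Besov space $B^{1/2}_{2,\infty}$, for instance any function of bounded variation or any $\frac12$-H\"older function. One explicit series decides the dynamics. If it converges, the roof is a coboundary for almost every rotation. If it diverges, then for almost every rotation the flow, reduced to a closed subgroup of $\R$, is ergodic and rationally ergodic along a subsequence of iterates, and so it has a law of large numbers. The partial sums of the same series give the return sequence. As an application, we classify the roof functions of bounded variation over almost every rotation.
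\end{abstract}

\maketitle

\section{Introduction}

This paper determines, within a large class of {\it roof functions} $\phi:\T\to\R$ of zero mean, those for which the {\it cylinder flow}
$$
\begin{array}{rcrcl}
F&:&\T\times G&\longrightarrow &\T\times G\\
 & & (x,y)    &\longmapsto     &(x+\al,y+\phi(x))
\end{array}
$$
satisfies an ergodic theorem for almost every $\al$. Here $\T=\R/\Z$, and $G$ is a group containing the values of $\phi$, equal either to $\R$ or to $\be\Z$ with $\be>0$.

The map $F$ preserves an infinite measure $\mu$, so no normalization makes its Birkhoff sums converge pointwise (see \S 2.4 of \cite{Aa}). The substitute found by J. Aaronson is {\it rational ergodicity}. Even when it holds only along a subsequence of iterates, it provides a {\it return sequence}, which gives the size of the Birkhoff sums, and a {\it law of large numbers}, which recovers the measure of a set from the visits of one orbit. Subsection \ref{sub lln} has the definitions. P. Cirilo, Y. Lima and E. Pujals \cite{CLP} asked which maps are rationally ergodic and how their Birkhoff sums fluctuate. For cylinder flows, we consider these questions in the following form.
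\begin{enumerate}[(i)]
\item For which $\phi$ is $F$ ergodic, and rationally ergodic, when $\al$ is typical?
\item How are the size and the fluctuations of the Birkhoff sums read from $\phi$?
\end{enumerate}

Ergodicity has mostly been proved one family at a time: for step functions \cite{CK}, \cite{Or}, \cite{ABC}, for piecewise smooth functions with nonzero sum of jumps \cite{Pa}, and for logarithmic singularities \cite{FrL}, \cite{FaL}. General sufficient conditions appear in \cite{ALMN} and \cite{LPV}. One cannot hope for a clean statement that covers all pairs $(\al,\phi)$. Whenever $\al$ has unbounded partial quotients, there are step functions that cannot be reduced to an ergodic cylinder flow on any subgroup \cite{CM}, and there are ergodic $C^1$ cylinder flows with no law of large numbers \cite{ALV}.

Much less is known about rational ergodicity. For $\phi=\ind_{[0,1/2)}-\ind_{[1/2,1)}$, it was proved by Aaronson and M. Keane \cite{AK} for quadratic $\al$, and by Aaronson, M. Bromberg and H. Nakada \cite{ABN} for badly approximable $\al$. Aaronson, Bromberg and N. Chandgotia \cite{ABC} treated step functions with rational discontinuities and quadratic $\al$. The fluctuations in the example of \cite{AK} were described in \cite{ADDS}. These rotation numbers form a null set. The theorem of \cite{CLP} does reach almost every $\al$, along a subsequence of iterates, but its roof function is built from the continued fraction of $\al$.

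We fix the roof function first. Let $\B$ be the space of real $\phi\in L^2(\T)$ of zero mean such that
$$\sum_{|l|\ge R}|\widehat\phi(l)|^2=O(1/R),\quad\text{or equivalently}\quad\|\phi(\cdot+\delta)-\phi\|_2^2=O(|\delta|),$$
and let $\B_0$ be the subspace defined with $o$ in place of $O$. Up to their means, $\B$ contains the functions of bounded variation, the $\frac12$-H\"older functions and $\log|\sin\pi x|$, while $\B_0$ contains the continuous functions of bounded variation. Let $\Phi$ be the primitive of $\phi$ with zero mean, and let $P_q\subset\T$ be the set of reduced fractions with denominator $q$, so that $\#P_q$ is Euler's totient. Define
\begin{equation}\label{def W}
\Phi_q(x)=\frac1q\sum_{j=0}^{q-1}\Phi\Big(x+\frac jq\Big)\qquad\text{and}\qquad W(N)=W_\phi(N)=\sum_{q<N}\#P_q\cdot\|\Phi_q\|_1 .
\end{equation}

\begin{theorem}\label{thm 1}
Let $\phi\in\B$. If $W(\infty)<\infty$, then $\phi$ is a coboundary for almost every $\al$. If $W(\infty)=\infty$, then the following hold for almost every $\al$.
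\begin{itemize}
\item[(a)] $\phi$ is cohomologous to a function $\tilde\phi:\T\to G$, with $G=\R$ or $G=\be\Z$, whose cylinder flow $F:\T\times G\to\T\times G$ is ergodic. If $\phi\in\B_0$, then $G=\R$ and one can take $\tilde\phi=\phi$.
\item[(b)] $F$ is rationally ergodic along a subsequence of iterates $(n_k)$. In particular, it has a law of large numbers.
\item[(c)] There are functions $Y_k:\T\to\R$, converging in distribution to a law with a $C^\infty$ density $\rho$, such that for every $f\in L^1(\mu)$
$$\frac{W(n_k)}{n_k}\sum_{j=0}^{n_k-1}f(F^j(x,y))-\rho(Y_k(x))\int f\,d\mu\ \longrightarrow\ 0$$
in measure on sets of finite measure. The return sequence is asymptotic to $\big(\int_\R\rho^2\big)\cdot n_k/W(n_k)$.
\end{itemize}
\end{theorem}

The objects $\tilde\phi$, $G$, $(n_k)$ and $\rho$ are allowed to depend on $\al$. By the examples quoted above, the null set of excluded rotations must depend on $\phi$. The gaussian fluctuations of \cite{CLP} and \cite{ADDS} have the form (c) with a normal density $\rho$.

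For functions of bounded variation we also identify $G$, which completes their classification over almost every rotation.

\begin{theorem}\label{thm 2}
Let $\phi$ have bounded variation and zero mean.
\begin{itemize}
\item[(a)] Suppose $\phi=\sigma+\psi$, where $\sigma$ is a step function of zero mean whose values generate a discrete group $G_\sigma$, and $\psi$ is continuous with $W_\psi(\infty)<\infty$. Then, for almost every $\al$, $\phi$ is cohomologous to $\sigma$ and the cylinder flow of $\sigma$ is ergodic on $\T\times G_\sigma$.
\item[(b)] If there is no such decomposition, then the cylinder flow of $\phi$ is ergodic on $\T\times\R$ for almost every $\al$.
\end{itemize}
Except in case (a) with $\sigma=0$, we have $W_\phi(\infty)=\infty$, and these flows satisfy parts (b) and (c) of Theorem \ref{thm 1}.
\end{theorem}

The series is easy to estimate in examples. If $|\widehat\phi(l)|$ is eventually decreasing, then $W(N)$ has the order of $\sum_{0<l<N}|\widehat\phi(l)|$ (Remark \ref{remark W}). So $x-\frac12$ and $\log|2\sin\pi x|$ have return sequences of order $n_k/\log n_k$. The functions
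$$\sum_{l\ge2}\frac{\sin 2\pi lx}{l\log l}\qquad\text{and}\qquad\sum_{l\ge2}\frac{\cos(l\log l+2\pi lx)}{l\log l}$$
belong to $\B_0$. The first is absolutely continuous and the second is $\frac12$-H\"older (see Chapter V of \cite{Zy}). For almost every $\al$, each gives a cylinder flow on $\T\times\R$ with a return sequence of order $n_k/\log\log n_k$. This answers the request of \cite{CLP} for examples with continuous roofs. The exponent $\frac12$ is optimal: by Bernstein's theorem, a larger one forces an absolutely convergent Fourier series, and hence $W(\infty)<\infty$.

The proof treats the transfer function of $\phi$ as a function of $\al$. It is the conjugate function of a measure with an atom of mass $\Phi_q(x)$ at each point of $P_q$, and $W(\infty)$ is the average total variation of this measure. When it is finite, a weak type inequality produces the transfer function. When it is infinite, we use the variance estimate of D. Koukoulopoulos, J. Maynard and D. Yang \cite{KMY} for the Duffin--Schaeffer problem. It shows that a typical $\al$ lies near many atoms, and that their effects do not cancel. This yields many times at which the rotation is close to the identity and the Birkhoff sum of $\phi$ has a prescribed size. Such times give ergodicity, and a product formed from them counts the returns.

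Section \ref{section prelim} collects the background. Section \ref{section transfer} constructs the transfer function and settles the convergent case. Section \ref{section ergodicity} proves part (a) of Theorem \ref{thm 1}, using an estimate on conjugate functions that is left to Appendix \ref{appendix}. Section \ref{section returns} estimates the number of returns, and Section \ref{section rat erg} deduces parts (b) and (c). Section \ref{section BV} proves Theorem \ref{thm 2}.

\begin{remark}
Several ingredients come from earlier work. The expansion of the transfer function in simple poles at the rationals was studied, in the analytic category, by S. Marmi and D. Sauzin \cite{MS}. The principle that a few resonances govern the Birkhoff sums of a random rotation goes back to H. Kesten \cite{Ke}; see also \cite{DF}. Essential values were obtained from rigidity times in \cite{Or} and \cite{LPV}, and returns were counted by Fourier inversion in \cite{AK}.
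\end{remark}

\section{Preliminaries}\label{section prelim}

\subsection{General notation}

We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $\la$ for the Lebesgue measure on $\T$, $\T^2$ or $\T^3$. The measure $\mu$ is the product of $\la$ with the Lebesgue measure if $G=\R$, and with $\be$ times the counting measure if $G=\be\Z$. The relation $f\lesssim g$ means $f\le Cg$ for an absolute constant $C$.

Put $b_l=|\widehat\phi(l)|$. Multiplying $\phi$ by a positive constant does not affect Theorem \ref{thm 1}. So, from Subsection \ref{sub weights} to the end of Section \ref{section rat erg}, we assume that
\begin{equation}\label{normalization}
\sum_{|l|\ge R}b_l^2\le\frac1R\quad\text{for all }R\ge1 .
\end{equation}
Summing over dyadic blocks, this gives
\begin{equation}\label{dyadic}
\sum_{|l|<R}|l|\,b_l\lesssim R\qquad\text{and}\qquad\sum_l b_l^2\min(1,|l|/R)^2\lesssim\frac1R .
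\end{equation}

\subsection{Rational approximations}

For $l\ne0$ and $M>0$ we have
\begin{equation}\label{small divisor}
\int_\T\min\big(M,\|l\al\|^{-1}\big)^2d\al\le4M .
\end{equation}
The only deep arithmetic result we use is Theorem 2 of \cite{KMY}, taken with $\ve=\frac12$.

\begin{theorem}[Koukoulopoulos--Maynard--Yang]\label{thm KMY}
Let $0\le\varrho_q\le\frac1{2q}$ vanish for all large $q$. Let $\cN(\al)$ be the number of pairs $(q,r)$ with $r\in P_q$ and $\|\al-r\|<\varrho_q$, and let $\Psi=2\sum_q\#P_q\cdot\varrho_q$ be its mean. Then
$$\int_\T(\cN-\Psi)^2d\la\le\Psi+C\Psi^{3/2}$$
for an absolute constant $C$.
\end{theorem}

In particular,
\begin{equation}\label{KMY}
\int_\T|\cN-\Psi|\,d\la\lesssim\Psi^{1/2}+\Psi^{3/4}\qquad\text{and}\qquad\int_\T\cN(\cN-1)\,d\la\lesssim\Psi^{3/2}+\Psi^2 .
\end{equation}

\subsection{Birkhoff sums}

Let $\al$ be irrational. For $n\ge0$ put $S_n\phi(x)=\sum_{j=0}^{n-1}\phi(x+j\al)$, and extend this to $n\in\Z$ by the identity $S_{m+n}\phi(x)=S_m\phi(x)+S_n\phi(x+m\al)$. Then
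$$|\widehat{S_n\phi}(l)|\le b_l\min\big(|n|,\|l\al\|^{-1}\big)\qquad\text{and}\qquad\iint|S_n\phi|^2dx\,d\al=|n|\cdot\|\phi\|_2^2 .$$

A {\it coboundary} is a function $h(\cdot+\al)-h$ with $h$ real and measurable. Two functions are {\it cohomologous} if they differ by a coboundary. A number $a\in\R$ is an {\it essential value} of $\phi$ if, for every $\ve>0$ and every $B\subset\T$ of positive measure, there is $m\in\Z$ such that
$$\la\{x\in B\,;\,x+m\al\in B,\ |S_m\phi(x)-a|<\ve\}>0 .$$
The set $E(\phi)$ of essential values has the following properties (see \cite{Sc} and \S 8.2 of \cite{Aa}).
\begin{enumerate}
\item[(E1)] It is a closed subgroup of $\R$ and depends only on the cohomology class of $\phi$. If $\phi$ takes values in $G$, its cylinder flow on $\T\times G$ is ergodic if and only if $E(\phi)=G$.
\item[(E2)] If $E(\phi)=\be\Z$ with $\be>0$, then $\phi$ is cohomologous to a function with values in $\be\Z$.
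\item[(E3)] If a compact set $K$ is disjoint from $E(\phi)$, then there is $B$ of positive measure such that $\la\{x\in B\,;\,x+m\al\in B,\ S_m\phi(x)\in K\}=0$ for all $m$.
\end{enumerate}

We will twice need a quantitative mean ergodic theorem.

\begin{lemma}\label{lemma average}
Let $\|\xi\|_2\le1$. Suppose that $\|\xi(\cdot+\delta)-\xi\|_2\le\eta$ for $\|\delta\|\le1/R$, and that $\|l\al\|\ge1/(\eta K)$ for $0<l\le R$. Then
$$\Big\|\frac1K\sum_{k=0}^{K-1}\xi(\cdot+k\al)-\int\xi\,d\la\Big\|_2\le2\eta .$$
\end{lemma}

\begin{proof}
For $|l|>R$, the mean of $|e(l\delta)-1|^2$ over $\delta\in[0,1/R]$ exceeds $1$. So the part of $\xi$ with frequencies $|l|>R$ has norm at most $\eta$. For $0<|l|\le R$, averaging multiplies $\widehat\xi(l)$ by a number of modulus at most $1/(K\|l\al\|)\le\eta$.
\end{proof}

\subsection{Law of large numbers}\label{sub lln}

Let $F$ be a conservative ergodic map preserving a $\sigma$-finite measure $\mu$, and put $S^F_nf=\sum_{j=0}^{n-1}f\circ F^j$. An ergodic cylinder flow is conservative, since it is invertible and $\mu$ has no atoms.

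\begin{definition}
A {\it law of large numbers} for $F$ is a map $L:\{0,1\}^\N\to[0,\infty]$ such that $L(\ind_A,\ind_A\circ F,\ldots)=\mu(A)$ almost everywhere, for each measurable set $A$.
\end{definition}

\begin{definition}
$F$ is {\it rationally ergodic along} $(n_k)$ if some set $A$ with $0<\mu(A)<\infty$ satisfies the {\it Renyi inequality}
$$\sup_k\ \int_A(S^F_{n_k}\ind_A)^2d\mu\,\Big/\Big(\int_AS^F_{n_k}\ind_A\,d\mu\Big)^2<\infty .$$
The {\it return sequence} is then $a_{n_k}=\mu(A)^{-2}\int_AS^F_{n_k}\ind_A\,d\mu$.
\end{definition}

In this case, by a theorem of Aaronson, one can pass to a subsequence along which $S^F_{n_k}f/a_{n_k}$ converges almost everywhere to $\int f\,d\mu$ in the Ces\`aro sense, for every $f\in L^1(\mu)$. This limit is a law of large numbers. See \S 3.3 of \cite{Aa} and \S 2.4 of \cite{CLP}.

\section{Construction of the transfer function}\label{section transfer}

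\subsection{Partial fractions}

For a finitely supported signed measure $\nu$ on $\T$, define its {\it conjugate function} and its maximal function by
\begin{align*}
H\nu(\al)&=\int\pi\cot\pi(\al-r)\,d\nu(r),\\
\nu^*(\al)&=\sup_{\ve>0}\Big|\int_{\|\al-r\|>\ve}\pi\cot\pi(\al-r)\,d\nu(r)\Big|+\sup_{\ve>0}\frac{|\nu|\{r\,;\,\|\al-r\|\le\ve\}}{\ve}.
\end{align*}
Then $|H\nu|\le\nu^*$ off the support of $\nu$, and
\begin{equation}\label{weak type}
\la\{\nu^*>s\}\lesssim\frac{|\nu|(\T)}{s}\quad\text{for all }s>0 .
\end{equation}
This is the classical weak type inequality for the maximal Hilbert transform and the Hardy--Littlewood maximal function (Chapters I and II of \cite{St}; see also \cite{Lo}). It passes from integrable functions to $\nu$ by approximating each atom with narrow bumps.

Let $\delta_{P_q}$ denote the counting measure on $P_q$. If $\psi$ is a real trigonometric polynomial of zero mean, then
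$$g_\psi(x,\al)=\sum_{l\neq0}\frac{\widehat\psi(l)\,e(lx)}{e(l\al)-1}$$
solves $g_\psi(x+\al,\al)-g_\psi(x,\al)=\psi(x)$.

\begin{lemma}\label{lemma partial fractions}
Let $\Psi_q$ be obtained from $\psi$ as $\Phi_q$ is from $\phi$ in \eqref{def W}. Then
$$g_\psi(x,\al)=-\frac{\psi(x)}2+H\Big(\sum_q\Psi_q(x)\,\delta_{P_q}\Big)(\al).$$
\end{lemma}

\begin{proof}
We have $\Psi_q(x)=\sum_{q\mid l,\,l\ne0}\widehat\psi(l)e(lx)/(2\pi il)$. Now use the identities
$$\frac1{e(l\al)-1}=-\frac12+\frac{\pi l\cot\pi l\al}{2\pi il}\qquad\text{and}\qquad l\cot\pi l\al=\sum_{q\mid l}\sum_{r\in P_q}\cot\pi(\al-r),$$
and exchange the sums over $l$ and $q$.
\end{proof}

\subsection{The convergent case}\label{sub convergent}

Suppose $W(\infty)<\infty$. Here we only need $\phi\in L^1(\T)$. Let $K_n$ be the Fej\'er kernel and $g_n=g_{K_n*\phi}$. By Lemma \ref{lemma partial fractions} and \eqref{weak type},
$$s\cdot\la\{(x,\al)\,;\,|g_n-g_m|>s\}\lesssim\|(K_n-K_m)*\phi\|_1+\sum_q\#P_q\cdot\|(K_n-K_m)*\Phi_q\|_1 .$$
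The right hand side tends to zero as $m,n\to\infty$, by dominated convergence. So $g_n$ converges in measure on $\T^2$ to a function $g$. The map $(x,\al)\mapsto(x+\al,\al)$ preserves $\la$, and hence $g(x+\al,\al)-g(x,\al)=\phi(x)$ almost everywhere. This proves the first assertion of Theorem \ref{thm 1}.

\subsection{The weights}\label{sub weights}

A {\it window} is an interval of integers $I=[Q,Q')$, where $Q<Q'$ are powers of $2$. Put
$$w_I(x)=\sum_{q\in I}\#P_q\cdot|\Phi_q(x)|\qquad\text{and}\qquad w(I)=\int w_I\,d\la=W(Q')-W(Q).$$

\begin{lemma}\label{lemma weights}
\begin{itemize}
\item[(a)] $\sum_{2^j\le q<2^{j+1}}q|\Phi_q(x)|\le1$ for all $j\ge 0$ and $x\in\T$.
\item[(b)] If $w(I)\ge1$, then $\int w_I^2\,d\la\lesssim w(I)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Fourier series of $\Phi_q$, and by \eqref{normalization} with the Cauchy--Schwarz inequality,
\begin{equation}\label{harmonics}
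q|\Phi_q(x)|\le\frac1\pi\sum_{k\ge1}\frac{b_{kq}}k\qquad\text{and}\qquad\sum_{2^j\le q<2^{j+1}}b_{kq}\le k^{-1/2}.
\end{equation}
As $\sum k^{-3/2}<\pi$, (a) follows. Let $v_j=w_{[2^j,2^{j+1})}$. The same computation gives
$$|v_j(x)-v_j(y)|\lesssim\sum_{k\ge1}k^{-3/2}\min(1,k2^j\|x-y\|)\lesssim(2^j\|x-y\|)^{1/2}.$$
Take $j'\ge j$ and $q\in[2^{j'},2^{j'+1})$, and divide $\T$ into $q$ equal arcs. The function $|\Phi_q|$ has the same integral on all of them, and $v_j$ oscillates by $\lesssim2^{(j-j')/2}$ on each. Summing over $q$, the covariance of $v_j$ and $v_{j'}$ is $\lesssim2^{(j-j')/2}\int v_{j'}\,d\la$. So the variance of $w_I$ is $\lesssim w(I)$, which gives (b).
\end{proof}

\subsection{Birkhoff sums as conjugate functions}

For an integer $R\ge1$, define
$$\phi^R(x)=\sum_{|l|<R}\widehat\phi(l)e(lx),\qquad g^R=g_{\phi^R},\qquad\nu^R_x=\sum_{q<R}\Phi_q(x)\,\delta_{P_q}.$$
By \eqref{harmonics}, the measure that Lemma \ref{lemma partial fractions} associates to $\phi^R$ differs from $\nu_x^R$, in total variation, by at most
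\begin{equation}\label{boundary}
\sum_{q<R}\ \sum_{k\ge R/q}\frac{b_{kq}}k\le\sum_{2^j<R}\ \sum_{k>R/2^{j+1}}k^{-3/2}\lesssim1 .
\end{equation}
Since $\|\phi^R\|_2\le1$, it follows from \eqref{weak type} that
\begin{equation}\label{g versus H}
\la\{(x,\al)\,;\,|g^R(x,\al)-H\nu^R_x(\al)|>s\}\lesssim1/s\quad\text{for all }s>0 .
\end{equation}

Next, let $A_R(\al)=\sum_{0<|l|<R}\big(|l|b_l/(R\|l\al\|)\big)^2$. Parseval's identity gives
\begin{equation}\label{g modulus}
\|g^R(\cdot+\delta,\al)-g^R(\cdot,\al)\|_2^2\lesssim A_R(\al)\quad\text{for }\|\delta\|\le1/R .
\end{equation}
Using $\min(1,\sum z_l)\le\sum\min(1,z_l)$, then \eqref{small divisor} and \eqref{dyadic}, we get
\begin{equation}\label{A tail}
\int\min(1,A_R/s^2)\,d\al\le4\sum_{|l|<R}\frac{|l|b_l}{Rs}\lesssim\frac1s .
\end{equation}

\begin{lemma}\label{lemma sums}
Let $R\ge1$ and $s\ge2$ be integers. There is a measurable function $k_R=k_R(u,\al)$, with values in $\{0,\ldots,sR-1\}$, such that
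$$\|u-k_R\al\|\le\frac1R\qquad\text{and}\qquad\big|S_{k_R}\phi(x)-H(\nu^R_{x+u}-\nu^R_x)(\al)\big|\le\frac s8$$
for all $(x,u,\al)\in\T^3$ outside a set of measure $\lesssim1/s$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le sR$ and $|q\al-p|\le1/(sR)$. Outside a set of $\al$ of measure at most $2/s$, we must have $q\ge R$. Then each $u$ is within $\frac1{2q}+\frac1{sR}\le\frac1R$ of a point $k\al$ with $0\le k<q$. Let $k_R$ be the least $k\ge0$ with $\|u-k\al\|\le 1/R$, and put $k_R=0$ for the excluded $\al$. For $k=k_R$,
$$S_k\phi(x)-\big[g^R(x+u,\al)-g^R(x,\al)\big]=\big[g^R(x+k\al,\al)-g^R(x+u,\al)\big]+S_k(\phi-\phi^R)(x).$$
If $\al$ is not excluded, the square of the $L^2(dx)$-norm of this function is $\lesssim A_R(\al)+B(\al)$, where
$$B(\al)=\sum_{|l|\ge R}b_l^2\min\big(sR,\|l\al\|^{-1}\big)^2\qquad\text{and}\qquad\int B\,d\al\le4s .$$
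By Chebyshev's inequality and \eqref{A tail}, the function exceeds $s/16$ in absolute value only on a set of triples of measure $\lesssim1/s$. To finish, apply \eqref{g versus H} at $x$ and at $x+u$.
\end{proof}

\begin{remark}\label{remark W}
We have $\|\Phi_q\|_1\ge b_q/(2\pi q)$ and $\sum_{q\mid l}\#P_q=|l|$. Together with \eqref{harmonics} and \eqref{boundary}, this gives
$$\sum_{q<N}\frac{\#P_q}q\,b_q\ \lesssim\ W(N)\ \lesssim\ 1+\sum_{0<l<N}b_l .$$
The averages of $\#P_q/q$ are bounded below. So, by partial summation, the two sides have the same order when $(b_l)$ is eventually decreasing.
\end{remark}

\section{Ergodicity}\label{section ergodicity}

From here to the end of Section \ref{section rat erg}, we assume $W(\infty)=\infty$. The letters $s$ and $s_0$ now denote powers of $2$ that are at least $2^{24}$.

\subsection{Windows and rigidity times}

An {\it $s$-window} is a window $I=[Q,Q')$ with $\sqrt s\le w(I)\le\sqrt s+1$. By Lemma \ref{lemma weights}(a), every power of $2$ is the left endpoint of an $s$-window. Call $m\in\Z$ {\it admissible} for $I$ if
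$$|m|\le sQ'\qquad\text{and}\qquad\|m\al\|\le2/Q,$$
and define
$$p_I(\al)=\max_{m\text{ admissible}}\la\{x\,;\,s/4\le|S_m\phi(x)|\le4s\}.$$

\begin{proposition}\label{prop windows}
Let $I_1,\ldots,I_n$ be disjoint $s$-windows, and let $\Lambda=n/\sqrt s$. Then
$$\la\Big\{\al\,;\,\sum_{j=1}^np_{I_j}(\al)<\frac\Lambda2\Big\}\lesssim s^{-1/6}+\Lambda^{-1/4}.$$
\end{proposition}

\begin{proof}
We may assume $\Lambda\ge1$. For $x,u\in\T$ put $c_q=\Phi_q(x+u)-\Phi_q(x)$, so that $q|c_q|\le2$. For an $s$-window $I=[Q,Q')$, let
$$\nu_I=\sum_{q\in I}c_q\,\delta_{P_q}=(\nu^{Q'}_{x+u}-\nu^{Q'}_x)-(\nu^Q_{x+u}-\nu^Q_x).$$
Let $\chi_I(x,u,\al)$ be the indicator of the condition $s/2\le|H\nu_I(\al)|\le3s$. Let $\cN_I(x,u,\al)$ be the number of pairs $(q,r)$ with
$$q\in I,\qquad r\in P_q,\qquad|c_q|/(2s)\le\|\al-r\|<|c_q|/s .$$
A bar will denote integration in $(x,u)$.

\medskip
\noindent{\bf Claim 1.} $\int(\overline\cN_I-p_I)^+d\al\lesssim s^{-2/3}$.
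\medskip

Since $|\nu_I|(\T)\le w_I(x)+w_I(x+u)$, Lemma \ref{lemma weights}(b) shows that the mean of $|\nu_I|(\T)^2$ is $\lesssim s$. By Lemma \ref{lemma poles} of the appendix,
$$\int(\overline\cN_I-\overline\chi_I)^+d\al\lesssim s^{-2/3}.$$
Now apply Lemma \ref{lemma sums} with $R=Q$ and with $R=Q'$, and let $m=k_{Q'}-k_Q$. Outside a set of triples of measure $\lesssim1/s$, the integer $m$ is admissible for $I$, and
$$S_m\phi(x+k_Q\al)=S_{k_{Q'}}\phi(x)-S_{k_Q}\phi(x)$$
is within $s/4$ of $H\nu_I(\al)$. If also $\chi_I=1$, then $s/4\le|S_m\phi(x+k_Q\al)|\le4s$. Neither $m$ nor $k_Q$ depends on $x$. Integrating first in $x$, we get $\int(\overline\chi_I-p_I)^+d\al\lesssim1/s$. This proves the claim.

\medskip
\noindent{\bf Claim 2.} Let $\cN=\sum_j\cN_{I_j}$. Then $\la\{\al\,;\,\overline\cN<3\Lambda/4\}\lesssim\Lambda^{-1/4}$.
\medskip

Let $\theta(x,u)=s^{-1}\sum_j|\nu_{I_j}|(\T)$. As $\Phi_q$ has zero mean, $\|\Phi_q\|_1\le\overline{|c_q|}\le2\|\Phi_q\|_1$, and so $\Lambda\le\overline\theta\le4\Lambda$. For fixed $(x,u)$, the function $\cN$ is the difference of two counting functions as in Theorem \ref{thm KMY}, with means $2\theta$ and $\theta$. By \eqref{KMY}, $\int|\cN-\theta|\,d\al\lesssim\theta^{1/2}+\theta^{3/4}$. Jensen's inequality gives $\int|\overline\cN-\overline\theta|\,d\al\lesssim\Lambda^{3/4}$, and the claim follows.

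\medskip
By Claim 1, the integral of $(\overline\cN-\sum_jp_{I_j})^+$ is $\lesssim ns^{-2/3}=\Lambda s^{-1/6}$. So this function is at most $\Lambda/4$ outside a set of measure $\lesssim s^{-1/6}$. With Claim 2, this proves the proposition.
\end{proof}

\subsection{Ergodicity}

\begin{lemma}\label{lemma essential}
For all $\al$ outside a set of measure $\lesssim s^{-1/6}$, $\phi$ has an essential value in $K=\{a\,;\,s/5\le|a|\le5s\}$.
\end{lemma}

\begin{proof}
Partition $\N$ into consecutive $s$-windows $I_1,I_2,\ldots$. By Proposition \ref{prop windows} and Fatou's lemma, for all $\al$ outside a set of measure $\lesssim s^{-1/6}$ we have $\frac1n\sum_{j\le n}p_{I_j}\ge1/(2\sqrt s)$ for infinitely many $n$. For such $\al$, $\limsup p_{I_j}>0$. So there are integers $m_j$ with $\|m_j\al\|\to0$ such that $\la\{s/4\le|S_{m_j}\phi|\le4s\}$ is bounded below.

Let $\zeta:\R\to[0,1]$ be Lipschitz, supported in $K$, and equal to $1$ where $s/4\le|a|\le4s$. The functions $\xi_j=\zeta(S_{m_j}\phi)$ satisfy
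$$\|\xi_j(\cdot+\al)-\xi_j\|_2\le\operatorname{Lip}(\zeta)\,\|\phi(\cdot+m_j\al)-\phi\|_2\longrightarrow0 .$$
Along a subsequence they converge weakly to a rotation invariant function, that is, to a constant $p>0$. For every $B$ of positive measure,
$$\int\ind_B(x)\ind_B(x+m_j\al)\xi_j(x)\,dx\longrightarrow p\,\la(B)>0 .$$
By (E3), $K$ meets $E(\phi)$.
\end{proof}

Letting $s\to\infty$, we see that $E(\phi)\ne\{0\}$ for almost every $\al$. By (E1) and (E2), the first part of Theorem \ref{thm 1}(a) holds with $G=E(\phi)$.

Now let $\phi\in\B_0$. Given $s$, choose $R$ so large that $s^2(\phi-\phi^R)$ satisfies \eqref{normalization}. Its series still diverges, since removing $\phi^R$ changes only finitely many $\Phi_q$. Also, $\phi^R$ is a coboundary. By Lemma \ref{lemma essential}, outside a set of $\al$ of measure $\lesssim s^{-1/6}$, the group $E(\phi)$ contains a nonzero element of size at most $5/s$. These measures are summable over the powers of $2$. Hence $E(\phi)=\R$ for almost every $\al$, and (a) is proved.

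\section{Counting the number of returns}\label{section returns}

We count returns through the Fourier transform of the occupation measure of an orbit,
$$Z_N(t)=\frac1N\sum_{k=0}^{N-1}e^{itS_k\phi}\ \in L^2(\T).$$
In this section $s_0$ and $N$ are fixed, we write $W=W(N)$, and we assume $W\ge s_0^2$. Subsection \ref{sub large t} shows that $Z_N(t)$ is negligible when $|t|$ is much larger than $1/W$. Subsection \ref{sub small t} computes it when $t$ has order $1/W$.

\subsection{Decay of $Z_N$}\label{sub large t}

\begin{proposition}\label{prop decay}
There is an absolute constant $c>0$ such that, for all $\al$ outside a set of measure $\lesssim s_0^{-1/8}$,
$$\|Z_N(t)\|_2\lesssim\exp\big(-c\sqrt{W|t|}\,\big)\quad\text{whenever }\ s_0/W\le|t|\le1/s_0 .$$
\end{proposition}

\begin{proof}
Each such $t$ satisfies $1/(2s)<|t|\le1/s$ for some $s\in[s_0,W/s_0]$. Fix $s$. We will prove that, for all $\al$ outside a set of measure $\lesssim s^{-1/6}+(s/W)^{1/8}$,
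\begin{equation}\label{goal}
\|Z_N(t)\|_2\lesssim\exp\big(-c\sqrt{W/s}\,\big)\quad\text{whenever }\ 1/(2s)<|t|\le1/s .
\end{equation}
The proposition then follows by summing over the powers of $2$.

\medskip
\noindent{\bf Step 1.} Choice of the windows.
\medskip

Let $n=\lfloor\sqrt W/3\rfloor$ and $\gamma=2^n$. Take $s$-windows $I_j=[Q_j,Q_j')$ with $Q_1=1$ and $Q_{j+1}=\gamma^3Q_j'$. By Lemma \ref{lemma weights}(a),
$$W(Q_{n+1})\le n(\sqrt s+1+3n)<W,$$
and so $Q_{n+1}<N$. Let $m_j$ be an admissible integer that realizes $p_{I_j}(\al)$.

\medskip
\noindent{\bf Step 2.} Choice of the exceptional set.
\medskip

Define
$$\cE(M,R)=\sum_{l\ne0}b_l^2\min(1,|l|/R)^2\min\big(M,\|l\al\|^{-1}\big)^2 .$$
By \eqref{dyadic} and \eqref{small divisor}, $\int\cE(M,R)\,d\al\lesssim M/R$. By Parseval's identity,
\begin{equation}\label{shear}
\|S_k\phi(\cdot+\delta)-S_k\phi\|_2^2\lesssim\cE(M,R)\quad\text{for }|k|\le M\text{ and }\|\delta\|\le2/R .
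\end{equation}
We require of $\al$ that
\begin{enumerate}[(i)]
\item $\sum_{j=1}^np_{I_j}(\al)\ge\frac18\sqrt{W/s}$,
\end{enumerate}
and that, for each $R\in\{Q_1',\ldots,Q_{n-1}'\}$,
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $\cE(2sR,\gamma R)\le\gamma^{-1/2}$,
\item $\cE(\gamma^2R,\gamma^3R)\le\gamma^{-1/2}$,
\item $\|l\al\|\ge\gamma^{-3/2}/R$ for $0<l\le\gamma R$.
\end{enumerate}
By Proposition \ref{prop windows}, (i) fails on a set of measure $\lesssim s^{-1/6}+(s/W)^{1/8}$. The other conditions fail on a set of measure $\lesssim ns\gamma^{-1/2}\lesssim1/W\le s^{-1/6}$. None of the conditions involves $t$.

\medskip
\noindent{\bf Step 3.} Contraction.
\medskip

Let $U\xi(x)=e^{it\phi(x)}\xi(x+\al)$. This operator is unitary, and $U^k1=e^{itS_k\phi}$. Define
$$\xi_0=1\qquad\text{and}\qquad\xi_j=\tfrac12(\xi_{j-1}+U^{m_j}\xi_{j-1}).$$
Then $\xi_j$ is a convex combination of the functions $U^k1$ with $|k|\le2sQ_j'$. Let $\omega_j=\cos^2(tS_{m_j}\phi/2)$. We claim that
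\begin{equation}\label{recursion}
\|\xi_j\|_2^2=\|\xi_{j-1}\|_2^2\int\omega_j\,d\la+O(\gamma^{-1/4}).
\end{equation}
This is clear for $j=1$. Let $j\ge2$ and $R=Q_{j-1}'$, so that $\|m_j\al\|\le2/(\gamma^3R)$. By (ii) and \eqref{shear},
\begin{equation}\label{xi modulus}
\|\xi_{j-1}(\cdot+\delta)-\xi_{j-1}\|_2\lesssim\gamma^{-1/4}\quad\text{for }\|\delta\|\le2/(\gamma R).
\end{equation}
Taking $\delta=m_j\al$, we see that $\xi_j$ is within $O(\gamma^{-1/4})$ of $\frac12(1+e^{itS_{m_j}\phi})\,\xi_{j-1}$ in $L^2$. Therefore
$$\|\xi_j\|_2^2=\int|\xi_{j-1}|^2\omega_j\,d\la+O(\gamma^{-1/4}).$$
It remains to show that the two factors in this integral are almost uncorrelated. We have
$$S_{m_j}\phi(x+k\al)-S_{m_j}\phi(x)=S_k\phi(x+m_j\al)-S_k\phi(x).$$
So (iii) and \eqref{shear} give $\|\omega_j(\cdot+k\al)-\omega_j\|_2\lesssim\gamma^{-1/4}$ for $|k|\le K=\gamma^2R$. At a cost $O(\gamma^{-1/4})$, we may thus replace $|\xi_{j-1}|^2$ in the integral by $\frac1K\sum_{k=0}^{K-1}|\xi_{j-1}(\cdot+k\al)|^2$. By \eqref{xi modulus}, (iv) and Lemma \ref{lemma average}, this average is within $O(\gamma^{-1/4})$ of the constant $\|\xi_{j-1}\|_2^2$ in $L^2$. This proves \eqref{recursion}.

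If $s/4\le|S_{m_j}\phi|\le4s$, then $\frac1{16}\le|tS_{m_j}\phi/2|\le2$. Hence $\int\omega_j\,d\la\le1-c_0\,p_{I_j}$, with $c_0=\sin^2\frac1{16}$. By \eqref{recursion} and (i),
$$\|\xi_n\|_2^2\le\exp\big(-\tfrac{c_0}8\sqrt{W/s}\,\big)+O(n\gamma^{-1/4}).$$
Finally, the operator $V=\frac1N\sum_{j=0}^{N-1}U^j$ satisfies $\|VU^k-V\|\le2|k|/N$. As $N>\gamma^3Q_n'$,
$$\|Z_N(t)\|_2=\|V1\|_2\le\|V\xi_n\|_2+4sQ_n'/N\le\|\xi_n\|_2+4s\gamma^{-3}.$$
Both error terms are exponentially small in $\sqrt W$, and \eqref{goal} follows.
\end{proof}

\subsection{The main term of $Z_N$}\label{sub small t}

Lemma \ref{lemma weights}(a) gives $W\le N$. Let $R=\lfloor N/W\rfloor$ and
$$Y^N(x)=g^R(x,\al)/W .$$

\begin{proposition}\label{prop main term}
For all $\al$ outside a set of measure $\lesssim1/s_0$, we have $\int|Y^N|^{1/2}d\la\le s_0$ and, for every $\tau\in\R$,
$$\Big\|Z_N(\tau/W)-e^{-i\tau Y^N}\int e^{i\tau Y^N}d\la\Big\|_2\lesssim(1+|\tau|)\,W^{-1/4}.$$
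\end{proposition}

\begin{proof}
The mean of $|\nu^R_x|(\T)$ is $W(R)\le W$. By \eqref{weak type} and \eqref{g versus H}, $\la\{(x,\al)\,;\,|Y^N|>z\}\lesssim1/z$ for all $z>0$. Hence $\iint|Y^N|^{1/2}dx\,d\al\lesssim1$, which gives the first assertion.

For $0\le k<N$ we have $\iint|S_k(\phi-\phi^R)|^2dx\,d\al\le N/R\le2W$. From this and \eqref{A tail}, outside a set of $\al$ of measure $\lesssim W^{-1/2}\le1/s_0$ we have
$$\frac1N\sum_{k=0}^{N-1}\|S_k(\phi-\phi^R)\|_2^2\le W^{3/2},\qquad A_R(\al)\le W,\qquad\min_{0<l\le R}\|l\al\|\ge\frac{\sqrt W}N .$$
By the first inequality, $Z_N(\tau/W)$ is within $|\tau|W^{-1/4}$, in $L^2$, of
$$e^{-i\tau Y^N}\cdot\frac1N\sum_{k=0}^{N-1}e^{i\tau Y^N(\cdot+k\al)}.$$
By the other two and \eqref{g modulus}, Lemma \ref{lemma average} applies to $\xi=e^{i\tau Y^N}$, with $K=N$ and with $\eta$ a constant multiple of $(1+|\tau|)W^{-1/2}$.
\end{proof}

\section{Rational ergodicity along $(n_k)$}\label{section rat erg}

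\subsection{Choice of the subsequence}

For a given $s_0$, consider the set of $\al$ that are exceptional, for all large $N$, in at least one of Propositions \ref{prop decay} and \ref{prop main term}. By Fatou's lemma, it has measure $\lesssim s_0^{-1/8}$. So for almost every $\al$ there are $s_0$ and $n_k\to\infty$ such that both propositions hold for every $N=n_k$. Fix such an $\al$ that also satisfies Theorem \ref{thm 1}(a). Write $W_k=W(n_k)$ and $Y_k=Y^{n_k}$. For a constant $C$ depending on $s_0$,
\begin{equation}\label{domination}
\|Z_{n_k}(\tau/W_k)\|_2\le Ce^{-c\sqrt{|\tau|}}\quad\text{for }|\tau|\le W_k/s_0 .
\end{equation}

The sequence $(Y_k)$ is tight. Passing to a subsequence, it converges in distribution to a law with characteristic function $\chi$. By Proposition \ref{prop main term}, for every $\tau$,
\begin{equation}\label{pointwise}
\|Z_{n_k}(\tau/W_k)-\chi(\tau)e^{-i\tau Y_k}\|_2\longrightarrow0 .
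\end{equation}
Hence $|\chi(\tau)|\le Ce^{-c\sqrt{|\tau|}}$. So the limit law has the density $\rho(y)=\frac1{2\pi}\int\chi(\tau)e^{-i\tau y}d\tau$, which is $C^\infty$ with bounded derivatives.

\subsection{Fluctuations of the Birkhoff sums}

Write $\phi=\tilde\phi+h(\cdot+\al)-h$, and let $F$ be the cylinder flow of $\tilde\phi$ on $\T\times G$. Let $\ve=1/s_0$ if $G=\R$, and $\ve=\min(1/s_0,1/\be)$ if $G=\be\Z$. Define
$$\kappa(y)=\int_{-\ve}^{\ve}\Big(1-\frac{|t|}\ve\Big)e^{ity}dt\ \ge0\qquad\text{and}\qquad f_0(x,y)=\kappa(y+h(x)).$$
Then $\int f_0\,d\mu=2\pi$, by Fourier inversion if $G=\R$ and by Poisson summation if $G=\be\Z$. Since $f_0(F^j(x,y))=\kappa(y+h(x)+S_j\phi(x))$, we have
\begin{equation}\label{inversion}
\frac{W_k}{n_k}S^F_{n_k}f_0(x,y)=\int_{|\tau|\le\ve W_k}\Big(1-\frac{|\tau|}{\ve W_k}\Big)e^{i\tau(y+h(x))/W_k}\,Z_{n_k}(\tau/W_k)(x)\,d\tau .
\end{equation}
By \eqref{domination}, \eqref{pointwise} and dominated convergence in $\tau$,
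$$\frac{W_k}{n_k}S^F_{n_k}f_0(x,y)-2\pi\rho(Y_k(x))\longrightarrow0$$
in $L^1$ of each set $\{|y|\le M\}$. For $f\in L^1(\mu)$, Hopf's ratio ergodic theorem gives $S^F_nf/S^F_nf_0\to\frac1{2\pi}\int f\,d\mu$ almost everywhere. As $\rho$ is bounded, the convergence in Theorem \ref{thm 1}(c) follows.

\subsection{Renyi inequality for $F$}

Let $A=\{(x,y)\,;\,|y+h(x)|\le1/\ve\}$. Each of its fibers has measure between $1/\ve$ and $3/\ve$, and $f_0\ge\ve/2$ on $A$. By \eqref{domination}, \eqref{inversion} and Minkowski's inequality,
\begin{equation}\label{second moment}
\sup_k\int_A\Big(\frac{W_k}{n_k}S^F_{n_k}\ind_A\Big)^2d\mu<\infty .
\end{equation}
So, for $f=\ind_A$, the convergence in (c) also holds in $L^1(A)$.

We have $\|Y_k(\cdot+\al)-Y_k\|_2\le1/W_k$, and $\rho$ is Lipschitz. Hence every weak limit of $\rho(Y_k)$ in $L^2(\T)$ is constant. The constant is $\lim\int\rho(Y_k)\,d\la=\int_\R\rho^2$. Therefore
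\begin{equation}\label{first moment}
\frac{W_k}{n_k}\int_AS^F_{n_k}\ind_A\,d\mu\longrightarrow\mu(A)^2\int_\R\rho^2>0 .
\end{equation}
Estimates \eqref{second moment} and \eqref{first moment} give the Renyi inequality along $(n_k)$, and \eqref{first moment} gives the return sequence. Theorem \ref{thm 1} is proved.

\section{Roof functions of bounded variation}\label{section BV}

A {\it multiplicative coboundary} is a function $\xi(\cdot+\al)/\xi$, with $\xi$ measurable and $|\xi|=1$. These functions form a translation invariant group. If $t\ne0$ and $e^{it\psi}=\xi(\cdot+\al)/\xi$, then $e^{ity}/\xi(x)$ is invariant under the cylinder flow of $\psi$, which is therefore not ergodic on $\T\times\R$. The proof of Theorem \ref{thm 2} rests on two lemmas.

\begin{lemma}\label{lemma quasi}
Let $\psi\in\B_0$ with $W_\psi(\infty)=\infty$. For almost every $\al$, no function $e(\ell x+a)e^{it\psi(x)}$ with $\ell\in\Z$, $a\in\R$ and $t\ne0$ is a multiplicative coboundary.
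\end{lemma}

\begin{proof}
Let $\psi_u=\psi(\cdot+u)-\psi$. By \eqref{def W}, $W_{\psi_u}(N)\le2W_\psi(N)$ and $\int W_{\psi_u}(N)\,du\ge W_\psi(N)$. So $W_{\psi_u}(N)\ge\frac12W_\psi(N)$ on a set of $u$ of measure at least $\frac13$. Some $u$ lies in infinitely many of these sets, and then $W_{\psi_u}(\infty)=\infty$. Repeating the argument, we find $v$ such that $\psi'=(\psi_u)_v\in\B_0$ has a divergent series.

If $e(\ell x+a)e^{it\psi(x)}$ is a multiplicative coboundary, then so is $e^{it\psi'}$. By Theorem \ref{thm 1}(a), this happens only for a null set of $\al$.
\end{proof}

\begin{lemma}\label{lemma jumps}
Let $\phi$ have bounded variation and a jump $d\ne0$ at a point $x_0$. For almost every $\al$, each $t$ for which $e^{it\phi}$ is a multiplicative coboundary satisfies $e^{itd}=1$.
\end{lemma}

\begin{proof}
For rational $0<\eta<|d|$, let $\Omega_\eta$ be the set of $\al$ such that, for every rational $\ve>0$,
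$$\la\{x\,;\,|S_k\phi(x+\ve/k)-S_k\phi(x)-d|<\eta\}\longrightarrow0\quad\text{as }k\to\infty .$$
If $e^{it\phi}$ is a multiplicative coboundary, then $e^{it(S_k\phi(\cdot+\delta)-S_k\phi)}\to1$ in measure as $\delta\to0$, uniformly in $k$. If also $e^{itd}\ne1$, then $\al\in\Omega_\eta$ for small $\eta$. So it is enough to prove that each $\Omega_\eta$ is null.

Suppose $p=\la(\Omega_\eta)>0$. Let $V$ be the total mass of the measure $|d\phi|$, take a rational $0<\ve\le\eta p/(4V)$, and put $\delta=\ve/k$. For $0\le j<k$, let $J_j=(x+j\al,x+j\al+\delta]$. The set $E_j=\{(x,\al)\,;\,\al\in\Omega_\eta,\ x_0\in J_j\}$ has measure $\delta p$. The points $x+j\al$ are pairwise independent on $\T^2$, so
$$\int_{E_j}\sum_{j'\ne j}|d\phi|(J_{j'})\,d\la\le\delta\cdot k\delta V\le\delta p\eta/4 .$$
Hence the integrand is less than $\eta/2$ on a subset $E_j'\subset E_j$ of measure at least $\delta p/2$. The sets $E'_j$ are disjoint, because $|d|>\eta$. For large $k$, on each of them we have $|S_k\phi(x+\delta)-S_k\phi(x)-d|<\eta$. Their union has measure at least $\ve p/2$. By dominated convergence, this contradicts the definition of $\Omega_\eta$.
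\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 2}]
The decomposition in (a) is unique, since $\sigma$ is determined by its jumps and its mean. If $\phi$ is continuous, then $\phi\in\B_0$ and Theorem \ref{thm 1} gives the result. Suppose $\phi$ has a jump. By Lemma \ref{lemma jumps}, $\phi$ is a coboundary only for a null set of $\al$, so $W_\phi(\infty)=\infty$. By Theorem \ref{thm 1} and Lemma \ref{lemma jumps}, for almost every $\al$ the group $E(\phi)$ is either $\R$ or a group $\be\Z$ that contains all the jumps. Only countably many $\be$ can occur.

Suppose $E(\phi)=\be\Z$ for all $\al$ in a set $\Omega$ that is not null. Then $\phi$ has finitely many jumps, and on $[0,1)$ we can write
$$\phi(x)=\sigma(x)+\be(\ell x+a)+\psi(x).$$
Here $\sigma$ is a step function with values in $\be\Z$, $\ell\in\Z$, $a\in\R$, and $\psi$ is continuous on $\T$, with bounded variation and zero mean. For $\al\in\Omega$, the function $e(\phi/\be)=e(\ell x+a)e(\psi/\be)$ is a multiplicative coboundary. By Lemma \ref{lemma quasi}, $W_\psi(\infty)<\infty$. So $\psi$ is a coboundary for almost every $\al$, and $e(\ell x+a)=\xi(x+\al)/\xi(x)$ can be solved for uncountably many $\al$.

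Comparing Fourier coefficients, $|\widehat\xi|$ is invariant under translation by $\ell$, so $\ell=0$. Then $a\in\Z+\al\Z$ for uncountably many $\al$, so $a\in\Z$. Adding $\be a$ to $\sigma$, we obtain a decomposition as in (a), with $G_\sigma\subset\be\Z$.

This proves (b). In case (a), $\phi$ is cohomologous to $\sigma$ for almost every $\al$, so $E(\phi)\subset G_\sigma$. We have just shown the opposite inclusion for almost every $\al$, and (E1) concludes the proof.
\end{proof}

\section{Final comments}

\noindent{\bf 1.} Let $\phi\in\B_0$ with $1+\phi>0$, and consider the special flow over the rotation under $1+\phi$. A number $t$ is an eigenvalue exactly when $e^{it(1+\phi)}$ is a multiplicative coboundary. By Subsection \ref{sub convergent} and Lemma \ref{lemma quasi}, for almost every $\al$ this flow is isomorphic to a linear flow if $W(\infty)<\infty$, and is weakly mixing if $W(\infty)=\infty$.

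\medskip
\noindent{\bf 2.} As in \cite{CLP}, the Renyi inequality is proved only along a subsequence. The argument of Section \ref{section rat erg} shows that, for almost every $\al$, the subsequence can be taken inside any infinite set of integers fixed in advance.

\medskip
\noindent{\bf 3.} We have identified $G$ for functions in $\B_0$ and for functions of bounded variation, but not for every $\phi\in\B$. In particular, we do not know whether a continuous $\phi\in\B\setminus\B_0$ can have $G\ne\R$ for a set of $\al$ of positive measure. We also do not know whether the dichotomy holds for all $\phi\in L^2(\T)$. Its convergent half holds for all integrable $\phi$.

\appendix

\section{A fact on conjugate functions}\label{appendix}

The next lemma is a converse to \eqref{weak type} for measures whose atoms depend only on the denominator. It says that, near most atoms, the conjugate function is governed by that atom alone.

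\begin{lemma}\label{lemma poles}
Let $s\ge2^{24}$. Let $(c_q)$ be a finitely supported real sequence with $q|c_q|\le2$, and let $\nu=\sum_qc_q\delta_{P_q}$. Let $\cN(\al)$ be the number of pairs $(q,r)$ with $r\in P_q$ and $|c_q|/(2s)\le\|\al-r\|<|c_q|/s$. Let $\chi$ be the indicator of $\{s/2\le|H\nu|\le3s\}$. Then
$$\int_\T(\cN-\chi)^+d\la\lesssim s^{-2/3}\Big(1+\frac{|\nu|(\T)^2}s\Big).$$
\end{lemma}

\begin{proof}
Put $\theta=|\nu|(\T)/s$ and $D=s^{1/6}$. For an atom $r\in P_q$, let $m_r=|c_q|$. Let $J_r$ and $J_r^*$ be the open arcs centered at $r$ with radii $m_r/s$ and $\varrho_r=Dm_r/s$, respectively. Both radii are at most $1/(2q)$, so \eqref{KMY} gives
$$\sum_{r\ne r'}\la(J_r\cap J_{r'})\lesssim\theta^{3/2}+\theta^2,\qquad\mathcal O:=\sum_{r\ne r'}\la(J^*_r\cap J^*_{r'})\lesssim(D\theta)^{3/2}+(D\theta)^2 .$$
Let $\nu_r'$ and $\nu_r''$ be the restrictions of $\nu$ to $J_r^*\setminus\{r\}$ and to $\T\setminus J_r^*$. Define
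$$B_r'=\{\al\in J_r\,;\,|H\nu_r'(\al)|>s/5\}\qquad\text{and}\qquad B_r''=\{\al\in J_r\,;\,|H\nu_r''(\al)|>s/5\}.$$
If $r$ is counted by $\cN(\al)$, its own contribution to $H\nu(\al)$ has absolute value between $0.9s$ and $2s$. So $\chi(\al)=1$ unless $\al\in B_r'\cup B_r''$. Separating the cases $\cN=1$ and $\cN\ge2$, we get
\begin{equation}\label{three terms}
\int(\cN-\chi)^+d\la\le\sum_{r\ne r'}\la(J_r\cap J_{r'})+\sum_r\la(B_r')+\sum_r\la(B_r'').
\end{equation}

\medskip
\noindent{\bf Claim 1.} $\sum_r\la(B_r')\lesssim\mathcal O/D$.
\medskip

If $r'\in J_r^*$, then $\la(J_r^*\cap J_{r'}^*)\ge\min(\varrho_r,\varrho_{r'})$. By \eqref{weak type},
$$\la(B_r')\lesssim\frac{\min(m_r,|\nu_r'|(\T))}s\le\sum_{r'\in J_r^*\setminus\{r\}}\frac{\min(m_r,m_{r'})}s\le\frac1D\sum_{r'\ne r}\la(J_r^*\cap J_{r'}^*).$$
Summing over $r$ proves the claim.

\medskip
\noindent{\bf Claim 2.} $\sum_r\la(B_r'')\lesssim(\theta+\mathcal O)/D$.
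\medskip

Let $\frac12J_r^*$ be the open arc centered at $r$ with radius $\varrho_r/2$. It contains $J_r$. Take $\al\in J_r$ and $\al'\in\frac12J_r^*$. For $u\notin J_r^*$ we have $\|u-\al'\|>\varrho_r/2$ and
$$|\cot\pi(\al-u)-\cot\pi(\al'-u)|\lesssim\varrho_r/\|u-\al'\|^2 .$$
Summing over dyadic annuli around $\al'$ gives $|H\nu_r''(\al)-H\nu_r''(\al')|\lesssim\nu^*(\al')$. Also, $H\nu_r''(\al')$ differs from the integral over $\|u-\al'\|>\varrho_r/2$ only by atoms whose distance to $\al'$ lies between $\varrho_r/2$ and $3\varrho_r/2$. These contribute $\lesssim\nu^*(\al')$. Hence $|H\nu_r''(\al)|\lesssim\nu^*(\al')$.

It follows that, if $B_r''\ne\emptyset$, then $s\lesssim\nu^*$ on the whole arc $\frac12J_r^*$. By \eqref{weak type}, the union of these arcs has measure $\lesssim\theta$. So the sum of their lengths is $\lesssim\theta+\mathcal O$. Since $\la(J_r)=\frac2D\la(\frac12J_r^*)$, the claim follows.

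\medskip
By the two claims, \eqref{three terms} is $\lesssim\theta/D+D^{1/2}\theta^{3/2}+D\theta^2$. Writing $z=|\nu|(\T)/\sqrt s$, this equals $s^{-2/3}(z+z^{3/2})+s^{-5/6}z^2$, which is $\lesssim s^{-2/3}(1+z^2)$.
\end{proof}

\end{document}
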